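\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\TT{\mathbb{T}}
\def\tor{\mathfrak{t}}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\om{\omega}
\def\delb{\overline\partial}
\def\Aut{\mathrm{Aut}}

\begin{document}

\title[Deformations of extremal toric manifolds by minimization]
{Extremal metrics on deformations of toric manifolds, by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rollin and Tipler gave a criterion, read from the fan, for a small deformation of an extremal toric manifold to carry an extremal metric. We give a short proof of it. The metrics are found by minimizing one smooth function on the base of the deformation along a torus orbit. The same function, together with the coercivity of the K-energy, shows that the criterion is necessary in every K\"ahler class, integral or not.
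\end{abstract}

\maketitle

\section{Introduction}

Calabi's extremal metrics need not survive a small change of complex structure when the manifold has holomorphic vector fields. The expected rule is that they survive exactly along the polystable deformations. For a toric manifold whose isometry group is the torus, Rollin and Tipler \cite{RT} turned this rule into a condition on the fan.

Their proof rests on the theory of Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br}. One builds a slice in the space of almost complex structures compatible with a symplectic form, restricts the Fujiki--Donaldson moment map to it, and perturbs the zeros of its quadratic part. Ortu \cite[Appendix A]{Or} pointed out a gap in the last step and gave a new proof for constant scalar curvature K\"ahler (CSCK) metrics. She keeps the slice, uses the moment map of Dervan and Hallam \cite{DH}, and follows the moment map flow. To confine the flow, she extends the data to a projective space and applies theorems of Kirwan and Duistermaat. The converse is obtained in \cite{RT} for integral classes, from test configurations and the theorem of Stoppa and Sz\'ekelyhidi \cite{SS}. For the relation between orbits and CSCK fibers in general, see Dervan and Naumann \cite{DN}, who build on work of Chen--Sun and Inoue.

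We work directly on the given family, and need no symplectic slice, moment map flow, invariant theory or test configuration. We construct a function $F$ on the base with two properties: it has a strict minimum at the origin, and along each orbit it is the relative K-energy. On a closed orbit passing near the origin, $F$ has an interior minimum, which is the extremal metric. Along a non-closed orbit, $F$ stays bounded while the metrics diverge, and this rules out an extremal metric.

Several ingredients are borrowed. The use of the implicit function theorem goes back to LeBrun and Simanca \cite{LS}, and varying the K\"ahler form on the total space follows \cite{DH,Or}. The function $F$ is a potential for the Weil--Petersson fiber integral of Fujiki and Schumacher \cite{FS}. Its derivative is found by the equivariant calculation of \cite{DH}, and its Hessian by a calculation of Schumacher \cite{Sch}. Minimizing an invariant potential along an orbit is the idea of Kempf and Ness \cite{KN}, developed for plurisubharmonic functions in \cite{HH}. What we add is that this one minimization replaces the perturbation and flow arguments, and that the same function gives the converse. We treat only the setting of \cite{RT}, whereas Ortu also allows non-abelian groups and obstructed deformations.

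The existence proof uses only standard facts. The converse must exclude metrics far from the initial one, so it needs a global theorem. In place of \cite{SS} we quote the coercivity of the K-energy on extremal manifolds \cite{BDL,He,AJL}, stated as Theorem~\ref{coercive}. That result is deep, but it does not concern deformations. Deducing polystability from it is an idea of Berman, Darvas and Lu \cite{BDL}.

\subsection{A typical example}

Let $\widehat X$ be the blow-up of $\CP^1\times\CP^1$ at its four torus-fixed points. This surface carries CSCK metrics \cite[\S4]{RT}. Its deformations have coordinates $(x_1,x_2,x_3,x_4)$, on which the torus acts with weights $e_1^*,-e_1^*,e_2^*,-e_2^*$.

\begin{theorem}\label{example}
Let $\Omega$ be the class of any CSCK metric on $\widehat X$. A sufficiently small deformation carries a CSCK metric in $\Omega$ if and only if
\[
(x_1=0\Leftrightarrow x_2=0)\quad\text{and}\quad(x_3=0\Leftrightarrow x_4=0).
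\]
\end{theorem}

This is \cite[Theorem 1.1.1]{RT}, where necessity is stated for integral $\Omega$.

\subsection{General results}

Let $X$ be a smooth compact toric manifold of complex dimension $n$, given by a fan $\Sigma$ in a lattice $N$. Write $\TT$ for the compact torus, $\tor=N\otimes\R$ for its Lie algebra, and $\Theta_X$ for the tangent sheaf. We have a weight decomposition
\[
H^1(X,\Theta_X)=V_1\oplus\dots\oplus V_m,
\]
with set of weights $N^*_{def}(\Sigma)=\{R_1,\dots,R_m\}\subset N^*$.

Ilten \cite{Il} computed this set from the fan (see also \cite{IV}). An element $R$ belongs to it exactly when there is a primitive ray generator $\nu$ with $\langle R,\nu\rangle=-1$ for which the following graph has at least two components. The vertices are the generators $\nu'\neq\nu$ with $\langle R,\nu'\rangle<0$, and two vertices are joined when they span a cone of $\Sigma$. A change of sign convention for the weights affects none of our statements.

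For $t=\sum t_i\in H^1(X,\Theta_X)$, let $I(t)=\{i : t_i\neq0\}$. We call $t$ \emph{balanced} if
\[
\sum_{i\in I(t)}a_iR_i=0\quad\text{for some positive integers } a_i.
\]
In particular $0$ is balanced.

If $H^2(X,\Theta_X)=0$, then $X$ has a \emph{semiuniversal toric family} \cite{Ku,Do}. This is a proper holomorphic submersion $\pi:\cX\to B$ onto a neighborhood of $0$ in $H^1(X,\Theta_X)$, with $\cX_0=X$, whose Kodaira--Spencer map at $0$ is the identity. The action of $\TT$ extends to biholomorphisms of $\cX$ covering the linear action on $B$. We identify the real cohomology of all the fibers.

\begin{theorem}\label{main}
Let $\om_0$ be an extremal metric on $X$, with K\"ahler class $\Omega$ and extremal vector field $\chi$. Assume that its group $H$ of Hamiltonian isometries satisfies $H^\C=\TT^\C$, and that $H^2(X,\Theta_X)=0$. Then there is a neighborhood $B'$ of $0$ in $B$ such that, for every $t\in B'$ fixed by $\chi$,
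\[
\cX_t\text{ carries an extremal metric in }\Omega
\quad\Longleftrightarrow\quad t\text{ is balanced}.
\]
If $\om_0$ is CSCK, then $\chi=0$, the equivalence holds for all $t\in B'$, and the metrics obtained are CSCK.
\end{theorem}

This contains the two main results of \cite{RT}, Theorems 1.2.3 and 3.3.1, as we check in \S\ref{sec:RT}. It also removes their assumptions, in the converse, that $\Omega$ is integral and that a given subtorus is maximal in $\Aut(\cX_t)$.

\subsection{Plan of the paper}

The function $F$ is constructed in Section~\ref{sec:def}. Theorem~\ref{main} is proved in Section~\ref{sec:toric}, and its consequences are drawn in Section~\ref{sec:app}.

\section{Deformations of extremal metrics}\label{sec:def}

\subsection{Conventions}

We keep the hypotheses of Theorem~\ref{main}. Since $H$ is compact, $H=\TT$. Hence $\om_0$ is $\TT$-invariant and $\chi\in\tor$. Recall that $X$ is simply connected and that $H^q(X,\cO)=0$ for $q>0$ \cite{Oda}.

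Let $V$ be the sum of the $V_i$ with $\langle R_i,\chi\rangle=0$, and restrict the family to $V$. From now on $B$ is a ball about $0$ in $V$, for a $\TT$-invariant Hermitian norm, which we shrink when needed. Thus \emph{$\chi$ is tangent to the fibers, and the Kodaira--Spencer map at $0$ is injective}. Parallel transport along radii, for an invariant connection, gives an equivariant diffeomorphism $\cX\simeq X\times B$ over $B$. We use it to regard functions on $X$ as functions on each fiber.

An element $\xi\in\tor$ defines real holomorphic vector fields $\xi$ and $\hat\xi=-J\xi$ on $\cX$ and on $B$. On $B$, the flow of $\hat\xi$ at time $u$ is $t\mapsto e^{u\xi}t$, where
\[
e^{\xi}t=\sum_i e^{\langle R_i,\xi\rangle}t_i .
\]
The stabilizer of $t$ has Lie algebra
\[
\tor_t=\{\xi\in\tor:\langle R_i,\xi\rangle=0\text{ for all }i\in I(t)\},
\]
which contains $\chi$. We write $\TT_t$ for its identity component.

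Put $d^c\phi=-d\phi\circ J$, so that $dd^c=2i\partial\delb$. Let $\om$ be an invariant closed real $(1,1)$-form on $\cX$ which is positive on the fibers and restricts to $\om_0$ on $X$. A \emph{momentum} of $\xi\in\tor$ is a function $f$ on $\cX$ with $df=-\iota_\xi\om$. Momenta exist because $\cX$ is simply connected, and they are $\TT$-invariant. The constants are the momenta of $\xi=0$. Cartan's formula gives
\begin{equation}\label{cartan}
\mathcal L_{\hat\xi}\,\om=dd^cf,\qquad
\iota_\xi dd^c\phi=-d(\hat\xi\phi)\quad\text{if }\xi\phi=0 .
\end{equation}
So adding $dd^c\phi$ to $\om$, with $\phi$ invariant, adds $\hat\xi\phi$ to $f$.

Let $\om_t=\om|_{\cX_t}$, a K\"ahler form in the class $\Omega$. Let $s$ be the function on $\cX$ which restricts on each fiber to the scalar curvature of $\om_t$. As $\chi=J\nabla s$ on $X$, there is a unique momentum $h$ of $\chi$ with
\[
h=s\quad\text{on }X.
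\]
If $s=h$ on $\cX_t$, then $\om_t$ is extremal, and it is CSCK when $\chi=0$.

\subsection{Reduction to finitely many equations}

\begin{proposition}\label{reduction}
After shrinking $B$, we can choose $\om$ to be K\"ahler on $\cX$ and to have the following property. If $t\in B$ and
\[
\int_{\cX_t}f\,(h-s)\,\om^n=0\quad\text{for all momenta } f,
\]
then $s=h$ on $\cX_t$.
\end{proposition}

\begin{proof}
We first extend $\om_0$. By Grauert's theorem, $R^q\pi_*\cO=0$ near $0$ for $q>0$. The Leray spectral sequence then gives $H^2(\cX,\cO)=H^2(B,\cO)=0$. Let $a$ be the pull-back of $\om_0$ to $X\times B$, and write $a^{0,2}=\delb\beta$. The form $a-d(\beta+\bar\beta)$ is closed, real and of type $(1,1)$. On $X$ it differs from $\om_0$ by $dd^c$ of a function. Extend this function to $\cX$, correct by its $dd^c$, and average over $\TT$. After shrinking $B$, we have a form $\om$ as in the previous subsection.

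Let $E\subset C^\infty(X)$ be the space of restrictions of momenta. Let $\Pi$ be the projection onto its orthogonal complement $E^\perp$ in $L^2(\om_0)$. For small $t\in B$ and small $\phi\in C^{4,\alpha}(X)\cap E^\perp$, set
\[
\Psi(t,\phi)=\Pi\big(s(\om_t+dd^c\phi)-h-\hat\chi\phi\big)\in C^{0,\alpha}(X)\cap E^\perp,
\]
where all terms are computed on $\cX_t$. This is a smooth equivariant map, and $\Psi(0,0)=0$.

At $\om_0$, the linearization of the scalar curvature is $\phi\mapsto-\mathbb L\phi+\hat\chi\phi$, where $\mathbb L$ is the real Lichnerowicz operator \cite{LS}, \cite[Chapter 4]{SzB}. This operator is elliptic and self-adjoint. Its kernel consists of the Killing potentials, and so equals $E$ because $H=\TT$. Hence $D_\phi\Psi(0,0)=-\mathbb L$ is invertible.

The implicit function theorem gives a unique small solution $\phi_t$ of $\Psi(t,\phi_t)=0$, with $\phi_0=0$. By elliptic regularity, and the same theorem in each $C^{k,\alpha}$, the $\phi_t$ form a smooth function $\phi$ on $\cX$. It is invariant by uniqueness. Replace $\om$ by $\om+dd^c\phi$, which replaces $h$ by $h+\hat\chi\phi$. Now $(h-s)|_{\cX_t}\in E$ for every $t$.

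Adding a large multiple of $dd^c|t|^2$, and shrinking $B$, makes $\om$ K\"ahler. This changes neither $s$ nor $h$.

Finally, consider the pairing $(e,f)\mapsto\int_{\cX_t}ef\,\om^n$ between $E$ and the space of momenta. At $t=0$ it is the $L^2$ product of $E$. So it is nondegenerate for small $t$, and we apply this to $e=(h-s)|_{\cX_t}$.
\end{proof}

We fix this form $\om$ for the rest of the paper.

\subsection{A potential on the base}

\begin{proposition}\label{potential}
After shrinking $B$, there is a smooth function $F$ on $B$ such that
\begin{enumerate}
\item $F(0)=0$, and $F>0$ on $B\setminus\{0\}$;
\item for every $\xi\in\tor$ and every momentum $f$ of $\xi$,
\begin{equation}\label{dF}
(\hat\xi F)(t)=\int_{\cX_t}f\,(h-s)\,\om^n .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For a local holomorphic generator $\theta$ of the relative canonical bundle, write $\om^n=D\,i^{n^2}\theta\wedge\bar\theta$ along the fibers. The closed form $\rho=-dd^c\log D$ on $\cX$ does not depend on $\theta$. On the fibers, $s\,\om^n=n\rho\wedge\om^{n-1}$. Define the fiberwise Laplacian by $\Delta f\,\om^n=n\,dd^cf\wedge\om^{n-1}$. Integration along the fibers gives an invariant real $(1,1)$-form on $B$,
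\[
\sigma=\pi_*\Big(\frac{h\,\om^{n+1}}{n+1}-\rho\wedge\om^n\Big).
\]
The operator $\pi_*$ commutes with $d$ and with $\iota_\xi$ for $\xi\in\tor$. In particular $\pi_*\iota_\chi=0$. Since $(n+2)\,dh\wedge\om^{n+1}=-\iota_\chi\om^{n+2}$, the form $\sigma$ is closed. As $B$ is a ball, $\sigma=dd^cF$ for a smooth function $F$, which we make invariant by averaging.

The pluriharmonic part of the second-order Taylor polynomial of $F$ at $0$ is also invariant. After subtracting it, we have
\begin{equation}\label{taylor}
F(t)=Q(t)+O(|t|^3),
\end{equation}
where $Q$ is the Hermitian form with $dd^cQ=\sigma$ at $0$.

\smallskip
\emph{Proof of (2).} Near a point where $\xi\neq0$, choose $\theta$ invariant under $\xi$ and $\hat\xi$, by extending it from a transversal. Then $\xi D=0$, and \eqref{cartan} gives first $\hat\xi\log D=\Delta f$ and then $\iota_\xi\rho=d\Delta f$. The last identity holds everywhere by continuity, and it is trivial for $\xi=0$. Therefore
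\begin{align*}
\iota_\xi(\rho\wedge\om^n)&=d\big(\Delta f\,\om^n-nf\rho\wedge\om^{n-1}\big),\\
\iota_\xi\frac{h\,\om^{n+1}}{n+1}&=-h\,df\wedge\om^n
=-d(fh\,\om^n)-\iota_\chi\frac{f\,\om^{n+1}}{n+1}.
\end{align*}
Applying $\pi_*$, we find
\[
\iota_\xi\sigma=-d\int_{\cX_t}f(h-s)\,\om^n .
\]
By \eqref{cartan} we also have $\iota_\xi\sigma=-d(\hat\xi F)$. So the two sides of \eqref{dF} differ by a constant, and both vanish at $t=0$.

\smallskip
\emph{Proof of (1).} By \eqref{taylor} it suffices to show that $\sigma$ is positive at $0$. Restrict the family to a complex line through $0$, with linear coordinate $z^0$, and put $v=\partial/\partial z^0$. Let $w$ be the $(1,0)$ lift of $v$ orthogonal to the fibers. Put $c=-i\om(w,\bar w)$ and $\kappa=-i\rho(w,\bar w)$. Splitting $\om$ and $\rho$ into vertical and horizontal parts gives
\begin{equation}\label{split}
-i\sigma(v,\bar v)=\int_{\cX_t}\big(c\,(h-s)-\kappa\big)\,\om^n .
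\end{equation}

Complete $z^0$ to holomorphic coordinates and write $\om=i\sum g_{a\bar b}\,dz^a\wedge d\bar z^b$. Greek indices run from $1$ to $n$, and commas denote derivatives. Then
\[
w=\partial_0-\sum g^{\bar\beta\alpha}g_{0\bar\beta}\,\partial_\alpha,\qquad
c=g_{0\bar0}-\sum g^{\bar\beta\alpha}g_{0\bar\beta}\,g_{\alpha\bar0}.
\]
By a linear change of the $z^\alpha$, possibly involving $z^0$, we arrange that $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and $g_{0\bar\beta}=0$ at a given point. At that point
\begin{align*}
-\kappa/2&=\partial_0\partial_{\bar0}\log\det(g_{\alpha\bar\beta})
=\sum g_{\gamma\bar\gamma,0\bar0}-\sum|g_{\gamma\bar\beta,0}|^2,\\
\Delta c/2&=\sum g_{0\bar0,\gamma\bar\gamma}-\sum|g_{0\bar\beta,\gamma}|^2-\sum|g_{0\bar\beta,\bar\gamma}|^2 .
\end{align*}
Since $d\om=0$, the first two sums on each line agree. The last sum is $|\delb w|^2$, where $\delb$ is taken along the fiber. Thus $-\kappa=\Delta c+2|\delb w|^2$. At $t=0$ we have $h=s$, and \eqref{split} becomes
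\[
-i\sigma(v,\bar v)=2\int_X|\delb w|^2\,\om_0^n .
\]
This is positive, because $\delb w$ represents the Kodaira--Spencer class of $v$, which is nonzero.
\end{proof}

\subsection{Vector fields on nearby fibers}

The next lemma is not needed for existence.

\begin{lemma}\label{aut}
After shrinking $B$, for every $t\in B$ the holomorphic vector fields on $\cX_t$ commuting with $\chi$ are exactly the elements of $\tor_t^\C$. In particular, $\TT_t$ is a maximal compact torus of $\Aut(\cX_t)$.
\end{lemma}

\begin{proof}
For $t=0$ this is Calabi's theorem \cite{Ca}: on a simply connected extremal manifold, the centralizer of the extremal vector field is the complexification of the algebra of Killing fields.

We claim that, for small $t$, every $\chi$-invariant holomorphic section of $T\cX|_{\cX_t}$ is the restriction of an element of $\tor^\C$. Otherwise there are $t_k\to0$ and such sections $Y_k$ over $\cX_{t_k}$, with $\sup|Y_k|=1$, which are $L^2$-orthogonal to $\tor^\C$. By Montel's theorem, a subsequence converges uniformly to a $\chi$-invariant holomorphic section $Y\neq0$ over $X$, orthogonal to $\tor^\C$. The map $d\pi(Y):X\to V$ is holomorphic, hence constant. Its value has Kodaira--Spencer class $[\delb Y]=0$, so it is zero. Thus $Y$ is tangent to $X$, and $Y\in\tor^\C$ by the case $t=0$. This is a contradiction.

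An element of $\tor^\C$ is tangent to $\cX_t$ exactly when it lies in $\tor_t^\C$, which proves the first assertion. The torus $\TT_t$ acts effectively on $\cX_t\simeq X\times\{t\}$. Any compact torus containing it commutes with $\chi$, so it lies in $\TT_t^\C$ and equals $\TT_t$.
\end{proof}

\section{Deformations of extremal toric manifolds}\label{sec:toric}

Fix a norm on $\tor$. Let $f_\xi$ be the momentum of $\xi$ with mean zero on $X$. It depends linearly on $\xi$, and $\max_Xf_\xi>0$ for $\xi\neq0$. By compactness of the unit sphere of $\tor$, there are $\varepsilon,r>0$ such that $B$ contains the closed ball of radius $r$ and
\begin{equation}\label{eps}
\max_{\cX_t}f_\xi\geq2\varepsilon|\xi|,\qquad
\frac1{\Omega^n}\int_{\cX_t}f_\xi\,\om^n\leq\varepsilon|\xi|
\qquad(|t|\leq r,\ \xi\in\tor).
\end{equation}
We prove the equivalence of Theorem~\ref{main} on the set
\[
B'=\Big\{t\in V:\ |t|<r,\ F(t)<\min_{|t'|=r}F(t')\Big\},
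\]
which is a neighborhood of $0$ in $V$ by Proposition~\ref{potential}(1).

\subsection{The stability criterion}

For $|t|\leq r$, let
\[
C_t=\{\xi\in\tor:|e^\xi t|\leq r\}.
\]
Since $|e^\xi t|^2=\sum e^{2\langle R_i,\xi\rangle}|t_i|^2$, this set is closed and convex. It contains $0$ and is invariant under translation by $\tor_t$.

For $\xi\in C_t$, the path $e^{u\xi}t$, $0\leq u\leq1$, stays in $B$. As $\pi$ is proper, the flow of $\hat\xi$ gives a biholomorphism
\[
\Phi_\xi:\cX_t\to\cX_{e^\xi t}.
\]
By \eqref{cartan},
\begin{equation}\label{phi}
\Phi_\xi^*\om=\om_t+dd^c\phi_\xi,\qquad
\phi_\xi=\int_0^1f_\xi\circ\Phi_{u\xi}\,du .
\end{equation}

\begin{lemma}\label{criterion}
For $|t|\leq r$, the following are equivalent:
\begin{enumerate}
\item[(a)] $t$ is balanced;
\item[(b)] $C_t/\tor_t$ is compact;
\item[(c)] every $x\in N$ with $\langle R_i,x\rangle\geq0$ for all $i\in I(t)$ lies in $\tor_t$.
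\end{enumerate}
\end{lemma}

\begin{proof}
On $C_t$, the linear forms $R_i$ with $i\in I(t)$ are bounded above. A relation with positive coefficients bounds them below as well. Their common kernel is $\tor_t$, so (a) implies (b).

If $x$ is as in (c), then $-ux\in C_t$ for all $u\geq0$. So (b) implies (c).

Condition (c) says that the dual of the rational cone generated by the $R_i$, $i\in I(t)$, is the annihilator of that cone. The cone is then a linear subspace. Hence $-\sum R_i=\sum b_iR_i$ with rational $b_i\geq0$, and clearing denominators in $\sum(1+b_i)R_i=0$ gives (a).
\end{proof}

\subsection{Existence of extremal metrics}

\begin{proof}[Proof of Theorem~\ref{main}, sufficiency]
Let $t\in B'$ be balanced. By Lemma~\ref{criterion}, the function $\xi\mapsto F(e^\xi t)$ attains its minimum on $C_t$, at some $\xi_0$. Put $t'=e^{\xi_0}t$. Since $F(t')\leq F(t)$, the definition of $B'$ forces $|t'|<r$. So $\xi_0$ is an interior minimum, and $(\hat\xi F)(t')=0$ for all $\xi\in\tor$.

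By \eqref{dF} and Proposition~\ref{reduction}, $s=h$ on $\cX_{t'}$. Therefore $\Phi_{\xi_0}^*\om_{t'}$ is an extremal metric on $\cX_t$, and it lies in $\Omega$ by \eqref{phi}. It is CSCK if $\chi=0$.
\end{proof}

\subsection{Necessity of the criterion}

We first state the theorem that we quote. Let $(Y,\om_Y)$ be a simply connected compact K\"ahler manifold of dimension $n$, with $\om_Y$ invariant under a maximal compact torus $G\subset\Aut(Y)$. Let $\ell$ be the $L^2$ projection of $s(\om_Y)$ onto the space of momenta of $G$, constants included, and let $\zeta$ be the vector field with momentum $\ell$. On $G$-invariant K\"ahler potentials, with $\om_\phi=\om_Y+dd^c\phi$, the relative K-energy $\cM$ and the Monge--Amp\`ere energy $\cE$ are defined by $\cM(0)=\cE(0)=0$ and
\[
d\cM_\phi(\dot\phi)=\int_Y\dot\phi\,\big(\ell+\hat\zeta\phi-s(\om_\phi)\big)\,\om_\phi^n,
\qquad
d\cE_\phi(\dot\phi)=\frac1{[\om_Y]^n}\int_Y\dot\phi\,\om_\phi^n .
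\]
Put $\cJ(\om_\phi)=\max\phi-\cE(\phi)$.

\begin{theorem}[{\cite[Theorem 1]{AJL} with $v=w_0=1$; see also \cite{BDL,He}}]\label{coercive}
If $[\om_Y]$ contains an extremal metric, then there are constants $\lambda>0$ and $A$ such that
\[
\cM(\phi)\geq\lambda\inf_{g\in G^\C}\cJ(g^*\om_\phi)-A
\]
for all $G$-invariant K\"ahler potentials $\phi$.
\end{theorem}

In \cite{AJL} the reference metric is a $G$-invariant extremal metric, and Aubin's functional appears in place of $\cJ$. The two statements are equivalent. By \cite{Ca}, any extremal metric becomes $G$-invariant after applying an automorphism isotopic to the identity. Changing the reference metric alters $\cM$ and $\cJ$ by bounded amounts. By Green's formula, $\cJ$ differs from the normalized Aubin functional by a bounded amount.

\begin{proof}[Proof of Theorem~\ref{main}, necessity]
Let $t\in B'$ and suppose that $\cX_t$ has an extremal metric in $\Omega$. By Lemma~\ref{aut}, Theorem~\ref{coercive} applies to $(\cX_t,\om_t)$ with $G=\TT_t$. For $\xi\in\tor_t$, the left side of \eqref{dF} vanishes at $t$. So $h-s$ is orthogonal on $\cX_t$ to the momenta of $\TT_t$. As $h$ is one of these momenta, $\ell=h$ and $\zeta=\chi$.

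Let $\xi\in C_t$. We compute $\cM$ and $\cE$ along the path $\phi_{u\xi}$, $0\leq u\leq1$, whose velocity is $f_\xi\circ\Phi_{u\xi}$. The fields $\hat\xi$ and $\hat\chi$ are the gradients of $f_\xi$ and $h$ on $\cX$, so $\hat\xi h=\hat\chi f_\xi$. They also commute, and integrating gives $h\circ\Phi_{u\xi}=h+\hat\chi\phi_{u\xi}$. By \eqref{phi} and \eqref{dF},
\begin{equation}\label{M}
\cM(\phi_\xi)=\int_0^1\Big(\int_{\cX_{e^{u\xi}t}}f_\xi\,(h-s)\,\om^n\Big)du
=F(e^\xi t)-F(t).
\end{equation}
In the same way, the second inequality of \eqref{eps} gives $\cE(\phi_\xi)\leq\varepsilon|\xi|$. The function $f_\xi$ is nondecreasing along its gradient flow, so $\phi_\xi\geq f_\xi$ on $\cX_t$. The first inequality of \eqref{eps} then gives $\max\phi_\xi\geq2\varepsilon|\xi|$. Hence
\begin{equation}\label{J}
\cJ(\Phi_\xi^*\om)\geq\varepsilon|\xi|\qquad\text{for all }\xi\in C_t.
\end{equation}

Each $g\in\TT_t^\C$ is the product of an element of $\TT_t$ and a map $\Phi_\eta$ with $\eta\in\tor_t$. Then $g^*\Phi_\xi^*\om=\Phi_{\xi+\eta}^*\om$, and $\xi+\eta\in C_t$. Theorem~\ref{coercive}, \eqref{M} and \eqref{J} now yield
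\[
\lambda\varepsilon\operatorname{dist}(\xi,\tor_t)-A\ \leq\ F(e^\xi t)-F(t)\ \leq\ \max_{|t'|\leq r}F(t')
\qquad\text{for all }\xi\in C_t.
\]
So $C_t/\tor_t$ is compact, and $t$ is balanced by Lemma~\ref{criterion}.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The theorems of Rollin and Tipler}\label{sec:RT}

In \cite{RT}, $S_I$ denotes the set of $t$ with $I(t)=I$. The set $\mu(\Sigma)$ consists of the $I$ such that some nonempty subfamily of $(R_i)_{i\in I}$ has a vanishing combination with positive integer coefficients, and
\[
N=\bigcup_{i\in I}\{R_i<0\}\ \cup\ \bigcap_{i\in I}\{R_i=0\}.
\]
The second requirement is condition (c) of Lemma~\ref{criterion}. The proof of that lemma applies to any finite family of weights, so for $I\neq\emptyset$ the second requirement implies the first. Thus the balanced points are exactly those of $\{0\}\cup\bigcup_{I\in\mu(\Sigma)}S_I$.

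For a subtorus $\TT_f$, the subset $\mu_{\TT_f}(\Sigma)\subset\mu(\Sigma)$ consists of the $I$ for which all $R_i$, $i\in I$, are trivial on $\TT_f$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, let $t\neq0$ be sufficiently small.
\begin{enumerate}
\item Suppose that $\om_0$ is CSCK. Then $\cX_t$ carries a CSCK metric in $\Omega$ if and only if $t\in\bigcup_{I\in\mu(\Sigma)}S_I$. In particular, if $\mu(\Sigma)\neq\emptyset$, then $X$ has nontrivial CSCK deformations in the class $\Omega$.
\item Let $\TT_f$ be a subtorus whose Lie algebra contains $\chi$. Then $t\in\bigcup_{I\in\mu_{\TT_f}(\Sigma)}S_I$ if and only if $\TT_f$ fixes $t$ and $\cX_t$ carries an extremal metric in $\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both equivalences restate Theorem~\ref{main}, since a point fixed by $\TT_f$ is fixed by $\chi$. For the last assertion of (1), Ilten's description shows that no weight is zero. So $\tor_t\neq\tor$ when $t\neq0$. By Lemma~\ref{aut} with $\chi=0$, the fiber $\cX_t$ then has fewer holomorphic vector fields than $X$, and is not isomorphic to it.
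\end{proof}

\begin{remark}
The balanced points are the polystable ones, as in \cite[Proposition 1.2.2]{RT}. Indeed, Lemma~\ref{criterion} holds for any radius $r\geq|t|$. If (b) holds, the $\TT^\C$-orbit of $t$ meets every large closed ball in a compact set, so it is closed. If (c) fails for some $x$, then $e^{-ux}t$ converges as $u\to+\infty$ to a point with fewer nonzero components, which is not in the orbit.
\end{remark}

\subsection{The four-point blow-up}

\begin{proof}[Proof of Theorem~\ref{example}]
A holomorphic vector field on $\widehat X$ descends to a field on $\CP^1\times\CP^1$ vanishing at the four fixed points, so it lies in $\tor^\C$. By Calabi's theorem, any CSCK metric on $\widehat X$ therefore has $H^\C=\TT^\C$. Moreover $H^2(\widehat X,\Theta_{\widehat X})=0$, as for every smooth compact toric surface \cite{Il}.

The rays are generated by $\pm e_1$, $\pm e_2$ and $\pm e_1\pm e_2$. The weights are $\pm e_1^*$ and $\pm e_2^*$, each with multiplicity one \cite{Il}, \cite[\S4.2]{RT}. A subfamily of these weights has a vanishing positive combination exactly when it is stable under $R\mapsto-R$. Theorem~\ref{main} gives the result.
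\end{proof}

\begin{thebibliography}{99}

\bibitem{AJL} V. Apostolov, S. Jubert and A. Lahdili, \emph{Weighted K-stability and coercivity with applications to extremal K\"ahler and Sasaki manifolds}, Geom. Topol. 27 (2023); arXiv:2104.09709.

\bibitem{BDL} R. Berman, T. Darvas and C. H. Lu, \emph{Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{Br} T. Br\"onnle, \emph{Deformation constructions of extremal metrics}, Ph.D. thesis, Imperial College London, 2011.

\bibitem{Ca} E. Calabi, \emph{Extremal K\"ahler metrics II}, in Differential Geometry and Complex Analysis, Springer, 1985.

\bibitem{DH} R. Dervan and M. Hallam, \emph{The universal structure of moment maps in complex geometry}, arXiv:2304.01149.

\bibitem{DN} R. Dervan and P. Naumann, \emph{Moduli of polarised manifolds via canonical K\"ahler metrics}, arXiv:1810.02576.

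\bibitem{Do} A.-K. Doan, \emph{Equivariant Kuranishi family of complex compact manifolds}, Manuscripta Math., doi:10.1007/s00229-021-01289-4.

\bibitem{FS} A. Fujiki and G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem{He} W. He, \emph{On Calabi's extremal metric and properness}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{HH} P. Heinzner and A. Huckleberry, \emph{Analytic Hilbert quotients}, in Several Complex Variables, MSRI Publ. 37, 1999.

\bibitem{Il} N. O. Ilten, \emph{Deformations of smooth toric surfaces}, Manuscripta Math. 134 (2011).

\bibitem{IV} N. O. Ilten and R. Vollmert, \emph{Deformations of rational $T$-varieties}, J. Algebraic Geom. 21 (2012); arXiv:0903.1393.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979.

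\bibitem{Ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

\bibitem{LS} C. LeBrun and S. R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. 4 (1994).

\bibitem{Oda} T. Oda, \emph{Convex Bodies and Algebraic Geometry}, Springer, 1988.

\bibitem{Or} A. Ortu, \emph{Moment maps and stability of holomorphic submersions}, arXiv:2407.03246.

\bibitem{RT} Y. Rollin and C. Tipler, \emph{Deformations of extremal toric manifolds}, J. Geom. Anal. 24 (2014); arXiv:1201.4137.

\bibitem{Sch} G. Schumacher, \emph{Positivity of relative canonical bundles and applications}, Invent. Math. 190 (2012).

\bibitem{SS} J. Stoppa and G. Sz\'ekelyhidi, \emph{Relative K-stability of extremal metrics}, J. Eur. Math. Soc. 13 (2011).

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. 132 (2010); arXiv:0803.1613.

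\bibitem{SzB} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.

\end{thebibliography}

\end{document}
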